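\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}

\renewcommand{\P}{\ensuremath{\mathcal{P}}}
\newcommand{\MP}{\ensuremath{M_\P}}
\newcommand{\DG}{\ensuremath{H_\P}}
\newcommand{\Cl}{\ensuremath{\mathrm{Cl}}}
\newcommand{\lca}{\ensuremath{\mathrm{lca}}}
\newcommand{\Build}{\ensuremath{\mathtt{BuildHS}}}
\newcommand{\find}{\ensuremath{\mathtt{find}}}
\newcommand{\census}{\ensuremath{\mathtt{census}}}
\newcommand{\fail}{\texttt{inconsistent}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\SetKw{Break}{break}

\begin{document}
\title{Optimal Compatibility Testing and Near-Optimal Agreement Testing\\ for Phylogenies with Nested Taxa}
\author{Claude}
\date{Autonomous unpublished manuscript}
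\maketitle

\begin{abstract}
Consider $k$ rooted trees on overlapping subsets of $n$ taxa, where higher-order taxa may label internal nodes. Whether these trees fit into one supertree depends on how a multifurcation is read. In the compatibility problem the supertree may resolve it; in the agreement problem the supertree must keep it.
We give a deterministic algorithm that tests ancestral compatibility in $O(nk)$ time, which is optimal in terms of $n$ and $k$, and agreement in $O(nk\log n)$ time. The best previous degree-independent bound for agreement was $O(n^2k)$, even without nested taxa. The $O(nk\log n)$ bound also holds for leaf-labeled trees that mix the two kinds of multifurcation. Finally, we show that an agreement algorithm that is truly subquadratic in the total size of the trees would give a truly subquadratic algorithm for B\"uchi games.
\end{abstract}

\section{Introduction}

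A \emph{profile} is a collection $\P=\{T_1,\dots,T_k\}$ of rooted phylogenetic trees, the \emph{input trees}, whose taxon sets overlap and together contain $n$ taxa. There are two standard ways to ask whether one tree $T$ accounts for all of them. The \emph{compatibility problem} asks that the restriction of $T$ to the taxa of each $T_i$ be a refinement of $T_i$. The \emph{agreement problem} asks that this restriction be $T_i$ itself. The difference lies in the nodes with more than two children. Compatibility treats such a node as \emph{soft}: the order of branching is unknown. Agreement treats it as \emph{hard}: the lineages arose together \cite{Maddison}.

Both problems extend to trees with \emph{nested taxa}, where an internal node may carry a name such as that of a genus or a family. The first is then called \emph{ancestral compatibility}. Our main result is a deterministic algorithm that solves ancestral compatibility in $O(nk)$ time and agreement in $O(nk\log n)$ time, whatever the degrees of the nodes. Let $\MP$ denote the total number of nodes and edges in $\P$. If an average input tree contains a constant fraction of the taxa, then $\MP=\Theta(nk)$, so the first bound is linear and the second is within a logarithmic factor of linear.

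\paragraph{Background.}
Aho et al.\ \cite{ASSU} solved the compatibility problem by a top-down recursion, and Henzinger, King and Warnow \cite{HKW} accelerated it with dynamic graph connectivity. Daniel and Semple \cite{DS} and Berry and Semple \cite{BS} extended the method to nested taxa, so that taxonomies can serve as input trees. Taxonomies are central to large syntheses such as the Open Tree of Life \cite{OTOL}, and they have nodes of very high degree. Deng and Fern\'andez-Baca obtained the degree-independent bound $O(\MP\log^2\MP)$, first for leaf-labeled trees \cite{DF1} and then for nested taxa \cite{DF2}. The latter paper is our starting point. It closes by noting the polylogarithmic gap to optimality.

Faster fully dynamic connectivity structures cannot close that gap, because they need $\Omega(\log n)$ time per operation \cite{PD}. For deletions alone, linear time is known for planar and minor-free graphs \cite{LS,HR} and, with randomization, for graphs whose average degree is at least a suitable power of the logarithm \cite{Aamand}. The graphs that arise in \cite{DF1,DF2} need not be of either kind. An $O(nk)$ bound was known when all the trees have the same leaf set (see \cite{SHS}), and for incomplete directed perfect phylogeny \cite{BBG}, where each tree has a single nontrivial cluster.

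For agreement the gap has been polynomial. Ng and Wormald \cite{NW} gave a polynomial-time algorithm, and Fern\'andez-Baca et al.\ \cite{FGSV} obtained $O(n^2k)$ time for leaf-labeled trees. Fern\'andez-Baca and Liu \cite{FL} handle nested taxa in $O(nk(\sum_i d_i+\log^2(nk)))$ time, where $d_i$ is the largest number of children of a node in $T_i$; this can be as large as $n^2k^2$. The difficulty is that hard nodes force connected components to be merged again, and the merging is redone at every node of the output.

\paragraph{Our contributions.}
We first reduce nested taxa to leaf labels, and then solve a single problem in which each internal node is marked hard or soft. There are three results.
\begin{enumerate}
\item \emph{Agreement, and any mixture of hard and soft nodes, can be tested in $O(nk\log n)$ time.} At each step we leave intact the hard nodes with more than $d$ children, and we double $d$ until the taxa can be split. The output node then has more than $d/2$ children, and these pay for the work. The doubling follows the hierarchical sparsification of \cite{HKW} and of Chatterjee and Henzinger \cite{CH}.
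\item \emph{Compatibility and ancestral compatibility can be tested in $O(nk)$ time.} We show that, for every $k$, the display graph of a compatible profile can be cut in linear time into very small regions whose overlap is small compared with $nk$. This lets us use the two-level scheme that \L\k{a}cki and Sankowski \cite{LS} devised for planar graphs. We also remove a second logarithmic factor, which comes from tracking how each input tree meets each component.
\item \emph{Agreement is at least as hard as solving B\"uchi games.} The reduction takes linear time and produces three-leaf trees. Thus the $\tilde O(\MP)$ bound of \cite{DF1,DF2} cannot be carried over to agreement, and $nk$ cannot be improved polynomially on sparse profiles, without breaking a long-standing quadratic barrier in verification.
\end{enumerate}

\paragraph{Contents.}
Section~\ref{sec:prelims} fixes terminology and disposes of nested taxa. Section~\ref{sec:display} shows how to divide the display graph. Section~\ref{sec:test} describes our algorithm, \Build, and Section~\ref{sec:impl} proves its time bounds. Section~\ref{sec:games} gives the reduction from B\"uchi games, and Section~\ref{sec:disc} lists what remains open.

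\section{Preliminaries}\label{sec:prelims}

We write $[r]$ for $\{1,\dots,r\}$. Logarithms are binary, and inside $O(\cdot)$ the expression $\log x$ stands for $\log(2+x)$. Our model is the word RAM with words of $\Theta(\log(nk))$ bits, and the taxa are the integers in $[n]$.

\paragraph{Semi-labeled trees.}
A \emph{semi-labeled tree} is a rooted tree $T$ with a map $\phi$ from a set $L(T)$ of taxa to its nodes, such that every node with fewer than two children receives a label. It is \emph{singularly labeled} if $\phi$ is injective, and \emph{leaf-labeled} if $\phi$ is a bijection onto the leaves. The \emph{cluster} $X(v)$ of a node $v$ is the set of labels at or below $v$, and $\Cl(T)$ is the set of all clusters. A family of nonempty subsets of a set $L$ that includes $L$, and in which any two members are nested or disjoint, is the cluster set of exactly one semi-labeled tree on $L$ \cite{SS}. The node $\phi(\ell)$ corresponds to the smallest cluster that contains $\ell$.

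The \emph{traces} of $T$ on $A\subseteq L(T)$ are the nonempty sets $X\cap A$ with $X\in\Cl(T)$. Suppose $L(T')\subseteq L(T)$. Then $T$ \emph{displays} $T'$ if each cluster of $T'$ is a trace of $T$ on $L(T')$, and $T$ \emph{agrees with} $T'$ if, moreover, there are no other traces. The tree $T$ \emph{ancestrally displays} $T'$ if it displays $T'$ and every label that is a proper ancestor of another in $T'$ is so in $T$ as well.

\paragraph{Profiles.}
For a profile $\P=\{T_1,\dots,T_k\}$ we write $L_i=L(T_i)$, $L=\bigcup_i L_i$ and $n=|L|$. The profile is \emph{compatible}, is \emph{ancestrally compatible}, or \emph{agrees} if some tree on $L$ respectively displays, ancestrally displays, or agrees with every $T_i$. For ancestral compatibility we follow \cite{DF2} in taking the input trees to be singularly labeled; the output tree need not be.

\paragraph{Hard and soft nodes.}
Let $a,b,c$ be distinct leaves of a leaf-labeled tree. We write $ab|c$ if some cluster contains $a$ and $b$ but not $c$. If none of $ab|c$, $ac|b$, $bc|a$ holds, then the three leaves form a \emph{fan}: they lie below three different children of their lowest common ancestor ($\lca$).

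A \emph{marked profile} is a profile of leaf-labeled trees in which every internal node is marked \emph{hard} or \emph{soft}. A leaf-labeled tree $T$ on $L$ \emph{respects} it if, for each $i\in[k]$ and all distinct $a,b,c\in L_i$,
\begin{enumerate}[(R1)]
\item if $ab|c$ holds in $T_i$, then it holds in $T$; and
\item if $a,b,c$ form a fan in $T_i$ and their $\lca$ is hard, then they form a fan in $T$.
\end{enumerate}
The profile is \emph{consistent} if such a $T$ exists. Condition (R1) is equivalent to $T$ displaying $T_i$, and a leaf-labeled tree is determined by its relations $ab|c$ \cite[Section 6.4]{SS}. So if all nodes are soft, respecting means displaying, and if all nodes are hard, it means agreeing.

\paragraph{Removing nested taxa.}
Replace each taxon $\ell$ by two taxa $\ell^+$ and $\ell^-$, and put $A^\pm=\{\ell^+,\ell^-:\ell\in A\}$. From a semi-labeled tree $T$ we derive two leaf-labeled trees on $L(T)^\pm$, both in linear time. In $T^*$, the leaves $\ell^+$ and $\ell^-$ are attached to $\phi(\ell)$. Its clusters are the singletons and the sets $X(v)^\pm$. In $T^\circ$, a new node is inserted just above each labeled node, $\ell^-$ is attached to $\phi(\ell)$, and $\ell^+$ is attached to the new node above $\phi(\ell)$; nodes with one child are then suppressed. Its clusters are those of $T^*$ and the sets
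\[
X^\circ(v)=X(v)^\pm\setminus\{\ell^+:\phi(\ell)=v\}.
\]
In the other direction, let $S$ be a leaf-labeled tree on $L^\pm$. For $C\in\Cl(S)$ put $\hat C=\{\ell:\ell^+,\ell^-\in C\}$. The nonempty sets $\hat C$ are the clusters of a semi-labeled tree $\hat S$ on $L$. To build it in linear time, place $\ell$ at $\lca(\ell^+,\ell^-)$, discard the subtrees that receive no label, and suppress unlabeled nodes with one child.

\begin{lemma}\label{lm:nested}
Let $\P$ be a profile of semi-labeled trees.
\begin{enumerate}[(a)]
\item $\P$ agrees if and only if $\{T_1^*,\dots,T_k^*\}$, with all nodes hard, is consistent.
\item If the input trees are singularly labeled, then $\P$ is ancestrally compatible if and only if $\{T_1^\circ,\dots,T_k^\circ\}$, with all nodes soft, is consistent.
\end{enumerate}
In both cases, if $S$ respects the new profile, then $\hat S$ is a solution for $\P$.
\end{lemma}

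\begin{proof}
(a) If $T$ agrees with $T_i$, then $T^*$ agrees with $T_i^*$, by the description of their clusters. Conversely, suppose $S$ agrees with $T_i^*$. The set $\hat C\cap L_i$ is empty if $C\cap L_i^\pm$ has at most one element, and it is $X(v)$ if $C\cap L_i^\pm=X(v)^\pm$. So the traces of $\hat S$ on $L_i$ are exactly the clusters of $T_i$.

(b) Suppose $T$ ancestrally displays $T_i$, and let $v$ be a node of $T_i$. Then $X(v)^\pm$ is a trace of $T^\circ$. If $v$ has label $\ell$, let $u$ be the node of $T$ that carries $\ell$. We have $X(u)\cap L_i\supseteq X(v)$ because ancestors are preserved. Equality holds because $X(v)$ is the trace of some cluster containing $\ell$, and $X(u)$ is the smallest cluster containing $\ell$. The other labels of $X(v)$ lie strictly below $u$. Hence $X^\circ(u)\cap L_i^\pm=X^\circ(v)$, and $T^\circ$ displays $T_i^\circ$.

Conversely, suppose $S$ displays $T_i^\circ$. As in (a), $\hat S$ displays $T_i$. Let $\ell$ be the label of a node $v$ of $T_i$, let $\ell'$ lie strictly below $v$, and let $C'$ be a cluster of $S$ with trace $X^\circ(v)$. A cluster of $S$ that contains $\ell^+$ and $\ell^-$ meets $C'$ without being contained in it, so it contains $C'$. Thus every cluster of $\hat S$ that contains $\ell$ contains $\ell'$, while $\hat{C'}$ contains $\ell'$ but not $\ell$. So $\ell$ is a proper ancestor of $\ell'$ in $\hat S$.
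\end{proof}

In Sections~\ref{sec:display}--\ref{sec:impl}, $\P$ is a marked profile with $n\ge2$. We discard trees with one leaf. We also assume that $T_1$ is a star with a soft root and leaf set $L$; adding such a tree imposes no condition. We put $N=nk$.

\section{The Display Graph}\label{sec:display}

The \emph{display graph} $\DG$ is formed by gluing the input trees together along equally labeled leaves \cite{BL}. Its vertices are the taxa and the internal nodes of the input trees. It is connected, because of $T_1$, and it has at most $2N$ edges. In this section we cut it into small pieces that share few vertices.

\paragraph{Treewidth.}
The next lemma is a rooted form of an observation of Bryant and Lagergren \cite{BL}.

\begin{lemma}\label{lm:tw}
If $\P$ is consistent, then the subgraph of $\DG$ formed by any $K$ input trees has treewidth less than $2K$.
\end{lemma}

\begin{proof}
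Let $T$ respect $\P$. For a node $u$ of $T$ and each of the $K$ trees $T_i$ with $X(u)\cap L_i\neq\emptyset$, let $t_i(u)$ be the $\lca$ of $X(u)\cap L_i$ in $T_i$. Put $t_i(u)$ and its parent, if any, in the bag of $u$. Each bag has at most $2K$ vertices.

Fix a node $v$ of $T_i$, and let $u_v$ be the highest node of $T$ whose trace on $L_i$ is $X(v)$. The bag of $u_v$ covers the edge from $v$ to its parent. Suppose $t_i(u)$ is $v$ or a child of $v$. Then the trace of $u$ is a nonempty subset of $X(v)$, so $u$ is a descendant of $u_v$. For each $u'$ between $u$ and $u_v$, the node $t_i(u')$ lies between $t_i(u)$ and $v$. Hence the bags into which $T_i$ puts $v$ form a connected set. If $v$ is a taxon, each of these sets contains the leaf $v$ of $T$, so their union over $i$ is connected too.
\end{proof}

\paragraph{Divisions.}
A \emph{division} of a graph is a partition of its edges into \emph{regions}, each of which we regard as a graph. A vertex is \emph{shared} if it lies in more than one region. The \emph{overlap} of the division is the number of pairs $(x,R)$ in which $x$ is a shared vertex of region $R$.

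We need divisions of graphs whose treewidth and degrees are not constant, and we need them in strictly linear time. We use the following result of Fomin et al.\ \cite[Theorem 1.1]{FLPSW}: given a graph on $\nu$ vertices and an integer $\lambda$, one can in $O(\lambda^7\nu\log\nu)$ time either find a tree decomposition of width $O(\lambda^2)$ or conclude that the treewidth is at least $\lambda$. As in Frederickson's construction for planar graphs \cite{Fred}, we contract the graph first so that this cost is affordable. The vertices of high degree need a separate argument.

\begin{lemma}\label{lm:div}
Let $G$ be a simple graph with $m$ edges and no isolated vertices, and let $\lambda\ge\max\{2,\log m\}$ be an integer. In $O(m)$ time we can either conclude that $G$ has treewidth at least $\lambda$, or find a division with overlap $O(m/\lambda)$ whose regions have $\lambda^{O(1)}$ edges. The hidden constants are absolute.
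\end{lemma}

\begin{proof}
Put $z=\lambda^{10}$ and $D=\lambda^{23}$. Call a vertex \emph{heavy} if its degree exceeds $D$. There are $h\le 2m/D$ heavy vertices. The \emph{weight} of a vertex set is the sum of its degrees in $G$. A component of the graph left by removing the heavy vertices is \emph{small} if its weight is less than $z$, and \emph{large} otherwise. We divide two sets of edges separately.

\emph{Edges that touch no small component.}
Cut each large component into connected pieces of weight between $z$ and $O(zD)$. To do so, traverse a spanning tree bottom-up, detach a subtree as soon as its weight reaches $z$, and add what is left at the root to a neighboring piece. Contract the pieces, delete the small components, and remove loops and parallel edges. This takes $O(m)$ time and gives a minor of $G$ with at most $4m/z$ vertices.

The algorithm of Fomin et al.\ takes $O(m/\lambda^2)$ time on this minor. If it does not report large treewidth, standard operations turn its output, in $O(m)$ time, into a decomposition with $O(m/z)$ bags of size $O(\lambda^2)$ whose tree is rooted and binary. Assign each edge under consideration to a bag that contains the images of both its ends; the lower of the two topmost bags of these images will do. A bag represents $O(\lambda^2zD)$ vertices of $G$, so it receives $\lambda^{O(1)}$ edges.

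Let $\rho=\lambda^3D$. Remove $O(m/(z\rho))$ edges of the decomposition tree so that each remaining subtree has $O(\rho)$ bags, and let the edges assigned to each subtree form a region. If a vertex lies in two of these regions, then for every one of them that contains it, the vertex is represented in a bag of the corresponding subtree that is incident with a removed edge. Such vertices contribute $O(m/(z\rho))\cdot O(\lambda^2zD)=O(m/\lambda)$ pairs to the overlap. Any other shared vertex of these regions is heavy, and these contribute at most $h$ more pairs.

\emph{Edges that touch a small component.}
Let $A(C)$ be the set of heavy neighbors of a small component $C$, so that $|A(C)|<z$. If $A(C)=\emptyset$, then $C$ becomes a region. We put the other small components into groups, each with few heavy neighbors.

Let $\Gamma$ be the graph on the heavy vertices obtained by making each $A(C)$ a clique. Suppose $G$ has a tree decomposition with bags of size at most $\lambda$. In each bag, replace every vertex of a small component $C$ by $A(C)$, and drop the vertices of large components. The result is a tree decomposition of $\Gamma$ with bags of size at most $\lambda z$. In that case every subgraph of $\Gamma$ has a vertex of degree less than $\lambda z$, and $\Gamma$ has at most $\lambda zh$ edges.

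We cannot afford to construct $\Gamma$. Instead we maintain a subgraph $\Gamma'$, which starts with all the heavy vertices and no edges, and we proceed in rounds until it has no vertices. In a round, choose a vertex $u$ of minimum degree in $\Gamma'$, and mark $u$ and its neighbors in $\Gamma'$. Move the ungrouped small components adjacent to $u$ into a new group, one at a time. As soon as a moved component $C$ has an unmarked vertex $y\in A(C)$, add the edge $uy$ to $\Gamma'$ and end the round. If no such component turns up, delete $u$ from $\Gamma'$ and end the round. Marks are cleared between rounds.

An ungrouped component has no deleted neighbor, so $y$ is always a vertex of $\Gamma'$. Each round deletes a vertex or finds a new edge of $\Gamma$. If some chosen $u$ has degree at least $\lambda z$, or if there are more than $(\lambda z+1)h$ rounds, we may therefore report treewidth at least $\lambda$. Each set $A(C)$ is read once, and the list of components adjacent to a heavy vertex is traversed once in all. With a heap of degrees, the remaining work is $O(\lambda z\log m)$ per round. The total time is $O(m+\lambda^3z^2h)=O(m)$.

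Each group has $O(\lambda z)$ heavy neighbors: the marked vertices and the neighbors of its last component. Cut the edges that touch a group into regions of $O(\lambda^2z)$ edges, keeping together the edges that touch one component, so that all regions but one have at least $\lambda^2z$ edges. In all we get $O(\lambda zh+m/(\lambda^2z))$ regions. Only their heavy vertices can be shared, so they contribute $O(\lambda^2z^2h+m/\lambda)=O(m/\lambda)$ pairs to the overlap.
\end{proof}

\paragraph{Coarse and fine regions.}
When $k$ is large, so is the bound of Lemma~\ref{lm:tw}. However, different input trees meet only in taxa. If we separate the trees into blocks of $K$, each block has small treewidth, and the separation costs only about $nk/K$ in overlap.

Put $\alpha=\lceil\log N\rceil$ and $\beta=\lceil\log\alpha\rceil$. We assume that $N$ exceeds a suitable constant, since smaller instances take constant time.

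\begin{lemma}\label{lm:two}
In $O(N)$ time we can either conclude that $\P$ is inconsistent, or find a \emph{coarse} division of $\DG$ and a \emph{fine} division that refines it, with the following properties. Let $t=\alpha$ for the coarse division and $t=\beta$ for the fine one.
\begin{enumerate}[(a)]
\item Every region has $t^{O(1)}$ edges.
\item If $k\le t^3$, the overlap is $O(N/t^4)$.
\item If $k>t^3$, there are $O(N/t^3)$ pairs $(x,R)$ in which $x$ is a shared vertex or a taxon of region $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Partition the input trees into $\lceil k/\alpha^3\rceil$ \emph{blocks} of at most $\alpha^3$ trees, and apply Lemma~\ref{lm:div} with $\lambda=\alpha^4$ to the subgraph formed by each block. By Lemma~\ref{lm:tw}, a report of large treewidth shows that $\P$ is inconsistent. Otherwise the regions found make up the coarse division. The overlaps within blocks sum to $O(N/\alpha^4)$. In any other pair counted in (b) or (c), the vertex lies in only one region of the block, so it is a taxon. There are at most $n$ such pairs per block, and their vertices are not shared if there is only one block. This proves the claims for $t=\alpha$.

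Next, partition each block into as few \emph{sub-blocks} of at most $\beta^3$ trees as possible. There is one sub-block if $k\le\beta^3$, and there are $O(k/\beta^3)$ otherwise. A \emph{part} consists of the edges of one coarse region that come from one sub-block. It has $\alpha^{O(1)}$ edges, so Lemma~\ref{lm:div} applies to it with $\lambda=\beta^4$. Again either $\P$ is inconsistent or we obtain regions, and these make up the fine division. The overlaps within parts sum to $O(N/\beta^4)$.

Any other pair counted in (b) or (c) is determined by its vertex and its part. A coarse region has at most $\alpha^3$ parts. So the pairs whose vertex lies in several coarse regions of the part's block number $O(\alpha^3\cdot N/\alpha^4)=O(N/\beta^4)$. In each remaining pair, the vertex lies in only one fine region of the sub-block, so it is a taxon. There are at most $n$ such pairs per sub-block, and their vertices are not shared if there is only one sub-block.
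\end{proof}

\section{Testing Compatibility and Agreement}\label{sec:test}

\paragraph{Closed partitions.}
Let $Y\subseteq L$. If $|Y\cap L_i|\ge2$, the \emph{top} of $Y$ in $T_i$ is the $\lca$ of $Y\cap L_i$. Its \emph{branches} are the nonempty sets $X(c)\cap Y$, where $c$ is a child of the top. A partition of $Y$ is \emph{closed} if, for every such $i$,
\begin{enumerate}[(C1)]
\item each branch lies within one class; and
\item if the top is hard, then either all its branches lie in the same class, or no two of them do.
\end{enumerate}
In the second case of (C2), the partition \emph{splits} the top. A partition is \emph{proper} if it has at least two classes. The next lemma combines the principles behind the algorithms of \cite{ASSU} and \cite{NW}.

\begin{lemma}\label{lm:closed}
If $\P$ is consistent, then every $Y\subseteq L$ with $|Y|\ge2$ has a proper closed partition. Conversely, a leaf-labeled tree $T$ on $L$ respects $\P$ if, for each internal node $u$, the clusters of the children of $u$ form a closed partition of $X(u)$.
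\end{lemma}

\begin{proof}
Let $T$ respect $\P$, and partition $Y$ according to the children of its $\lca$ in $T$. If $a$ and $b$ lie in one branch in $T_i$, take $c$ from another. Then $ab|c$ holds in $T_i$, hence in $T$, so $a$ and $b$ are in the same class. This gives (C1). If (C2) fails, there are $a,b,c$ in three branches of a hard top such that $a$ and $b$ are in one class and $c$ is in another. This contradicts (R2).

For the converse, take distinct $a,b,c\in L_i$, let $u$ be their $\lca$ in $T$, and consider the partition of $Y=X(u)$ given by the children of $u$. The three taxa are not all in one class. By (C1) they are not all in one branch, so their $\lca$ in $T_i$ is the top of $Y$. If $ab|c$ holds in $T_i$, then $a$ and $b$ share a branch, hence a class, and $ab|c$ holds in $T$. If they form a fan and the top is hard, then by (C2) they are in three different classes.
\end{proof}

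\paragraph{The algorithm.}
\Build\ (Algorithm~\ref{alg:build}) works down the input trees, \emph{opening} internal nodes as it goes. A node is \emph{free} if it is not open and all its proper ancestors are open. Only free nodes are opened, so the clusters of the free nodes of $T_i$ always partition $L_i$.

Let $\Delta$ be the least power of two such that no hard node has more than $\Delta$ children. Thus $\Delta<2n$, and $\Delta=1$ if all nodes are soft. We keep a copy $H_d$ of $\DG$ for each $d\in\{1,2,4,\dots,\Delta\}$. To \emph{cut} a node in $H_d$ is to delete from $H_d$ the edges to its children. Opening a node cuts it in every copy. The only nodes cut in $H_1$ are the open ones.

An \emph{atom} is the set of taxa of a component of $H_1$, provided that this set is nonempty. A free internal node $v$ of $T_i$ is \emph{exposed} in an atom $Y$ if $X(v)=Y\cap L_i$. Exposed nodes play the role of the semi-universal labels of \cite{DF2}.

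The partition $\Pi_d$ in Line~\ref{ln:pi} is defined as follows. Start from the partition of $Y$ by the components of $H_d$, and apply the following rule, which goes back to \cite{NW}, until nothing changes.
\begin{description}
\item[Merging rule.] If a hard node of $S$ with at most $d$ children has two branches in one class, merge all the classes that contain its branches.
\end{description}
At the start no node is open, and we call $\Build(L)$.

\begin{algorithm}[t]
\DontPrintSemicolon
\KwIn{An atom $Y$.}
\KwOut{A tree with leaf set $Y$, unless the execution halts with \fail.}
\lIf{$|Y|=1$}{\Return a single leaf, labeled by the taxon in $Y$}
Let $S$ be the set of nodes exposed in $Y$\label{ln:exposed}\;
Open every soft node of $S$\label{ln:soft}\;
\ForEach{hard node $v\in S$ that was not exposed in an earlier call}{
  Cut $v$ in each $H_d$ such that $v$ has at most $d$ children\label{ln:cut}\;
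}
\If{$Y$ is still an atom}{
  \For{$j=1$ \KwTo $\log\Delta$\label{ln:loop}}{
    Let $d=2^j$, and compute $\Pi_d$\label{ln:pi}\;
    \If{$\Pi_d$ splits some hard node of $S$}{
      Open every hard node of $S$ that $\Pi_d$ splits\label{ln:hard}\;
      \Break\;
    }
  }
}
Let $Y_1,\dots,Y_p$ be the atoms contained in $Y$\label{ln:atoms}\;
\lIf{$p=1$}{halt and report \fail}
\Return the tree whose root has subtrees $\Build(Y_1),\dots,\Build(Y_p)$\;
\caption{$\Build(Y)$}\label{alg:build}
\end{algorithm}

The algorithm maintains the following invariant.
\begin{description}
\item[INV:] When $\Build(Y)$ starts, for each $i\in[k]$, if $Y$ contains the clusters of two or more free nodes of $T_i$, then these nodes are children of the same soft node.
\end{description}
The invariant holds in the first call. A call on $Y$ alters only nodes whose clusters lie in $Y$, so it does not disturb the atoms that are waiting to be processed.

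\begin{lemma}\label{lm:step}
Suppose that $|Y|\ge2$ and that INV holds when $\Build(Y)$ starts.
\begin{enumerate}[(a)]
\item $Y_1,\dots,Y_p$ form a closed partition of $Y$, and INV holds for each $Y_j$.
\item If $p=1$, then $Y$ has no proper closed partition.
\item If Line~\ref{ln:hard} is executed with threshold $d$, then $p>d/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subtree of a free node is intact in $H_1$, so $Y\cap L_i$ is a union of clusters of free nodes. If there are two or more of these nodes, then by INV the top of $Y$ in $T_i$ is their open soft parent. If there is one, it is either a leaf or an exposed node, and in the latter case it is the top. Hence, after Line~\ref{ln:soft}, every soft top is open and its branches are clusters of free nodes, while the hard tops are exactly the hard nodes of $S$.

A hard node that was exposed in an earlier call and is not open is still exposed in the atom that contains its cluster. So, after Line~\ref{ln:cut}, the graphs $H_d$ and $H_1$ differ on the component of $Y$ only in that the hard tops with at most $d$ children are cut in $H_d$. The components of $H_d$ therefore give the finest partition of $Y$ that satisfies (C1) and keeps together the cluster of each hard top with more than $d$ children. Each application of the merging rule is forced by (C2), and the partition is closed when the rule has no further effect. We conclude that
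\begin{equation}\label{eq:finest}
\Pi_d\text{ is the finest closed partition of $Y$ that splits no hard top with more than $d$ children.}
\end{equation}
This also holds for $d=1$, where $\Pi_1$ is the partition into atoms after Line~\ref{ln:soft}.

(a) If Line~\ref{ln:hard} is not executed, the final partition is $\Pi_1$. If it is executed, the new atoms arise from the components of $H_d$ by joining the branches of each hard top that $\Pi_d$ does not split. These joins stay within classes of $\Pi_d$, and they include every merge made by the rule. So the final partition is $\Pi_d$. In both cases it is closed. When a node of $T_i$ is opened, its children become the only free nodes of $T_i$ in $Y$, and if it is hard they go to different atoms. Thus INV is preserved.

(b, c) Suppose the loop is reached, so that $\Pi_1=\{Y\}$. By \eqref{eq:finest}, a partition $\Pi_d$ that splits no hard top equals $\Pi_1$. If Line~\ref{ln:hard} is never executed, then $\Pi_\Delta=\{Y\}$, and $\Pi_\Delta$ is the finest of all closed partitions. If it is executed with threshold $d$, then $\Pi_{d/2}=\{Y\}$ and $\Pi_d$ is proper. By \eqref{eq:finest} for $d/2$, the partition $\Pi_d$ must split a hard top with more than $d/2$ children, and the branches of that top lie in different classes. So $p>d/2\ge1$. Finally, if the loop is not reached, then $p\ge2$.
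\end{proof}

\begin{theorem}\label{thm:correct}
If $\P$ is consistent, $\Build(L)$ returns a tree that respects $\P$. Otherwise it reports \fail.
\end{theorem}

\begin{proof}
By Lemma~\ref{lm:step}(a), INV holds in every call. Recursive calls are made on proper subsets, so the algorithm terminates. If it returns a tree, that tree respects $\P$ by Lemmas~\ref{lm:step}(a) and~\ref{lm:closed}. If it halts in a call on $Y$, then $Y$ has no proper closed partition by Lemma~\ref{lm:step}(b), so $\P$ is inconsistent by Lemma~\ref{lm:closed}.
\end{proof}

\section{Implementation}\label{sec:impl}

\Build\ needs to know the components of each $H_d$, and how each atom meets each input tree. We show how to maintain this information for one copy of $\DG$, under any sequence of edge deletions, in $O(N)$ total time.

\paragraph{Two kinds of queries.}
Fix the divisions of Lemma~\ref{lm:two}, and let $G$ be $\DG$, a coarse region, or a fine region. A \emph{splitter} for $G$ with a set $Z\subseteq V(G)$ of \emph{terminals} is a data structure that processes edge deletions in $G$ and behaves as follows.
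\begin{enumerate}[(S1)]
\item $\find(x)$ returns, in constant time, a vertex of the component of $x$ in $G$. This vertex is the same for the whole component, and it is a terminal if the component has one.
\item When a deletion breaks a component into two that both contain terminals, the splitter lists the terminals of the one that has fewer, with ties broken arbitrarily.
\end{enumerate}
The lists in (S2) have total length $O(|Z|\log|Z|)$.

For each taxon, choose one fine region that contains it. The taxon is \emph{at home} in that region, in the coarse region containing that region, and in $\DG$. Let $n_G$ be the number of taxa at home in $G$. The query $\census(x,i)$ on $G$ concerns the taxa of $L_i$ that are at home in $G$ and lie in the component of $x$ in $G$. It returns their number and, if there are any, one of them, the \emph{witness}. We say that $G$ \emph{has a census} if these queries take constant time.

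\begin{observation}\label{obs:restrict}
Suppose a partition of a set $Z$ is refined by splitting one class at a time in two, and each split is announced by listing either side. Let $Z'\subseteq Z$. In time linear in $|Z|$ and the total length of the lists, we can maintain the class of every element and the list of elements of $Z'$ in every class, and we can list the smaller side of every split induced on $Z'$.
\end{observation}

Indeed, if the announced side has the majority of the elements of $Z'$ in its class, then the list for the other side is shorter than the announcement. In particular, a splitter with terminals $Z$ yields one with terminals $Z'$ at an extra cost of $O(|Z|\log|Z|)$.

\paragraph{Joining regions.}
The first half of the next lemma is essentially the skeleton construction of \L\k{a}cki and Sankowski \cite{LS}. It uses the deterministic structure of Holm, de Lichtenberg and Thorup \cite{HDT}. Starting from an edgeless graph on $\nu$ vertices, this structure supports edge insertions, edge deletions and connectivity queries in $O(\log^2\nu)$ amortized time each.

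\begin{lemma}\label{lm:join}
Let $G$ be $\DG$ or a coarse region, and let $G_1,\dots,G_q$ be, respectively, its coarse or fine regions. Suppose each $G_j$ has a splitter whose terminal set $Z_j$ includes every vertex that $G_j$ has in common with another $G_{j'}$. Put $b=\sum_j|Z_j|$.
\begin{enumerate}[(a)]
\item $G$ has a splitter with terminals $Z=\bigcup_jZ_j$, at an extra cost of $O(|E(G)|+b\log^3b)$.
\item If each $G_j$ has a census, then so does $G$, at a further cost of $O(k(n_G+b\log b))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A component of $G_j$ without terminals is a component of $G$, and queries on it are passed to $G_j$. For every other component of $G_j$, create a \emph{hub} and join it by an edge to each terminal of that component. The hubs and $Z$ form the \emph{skeleton}, a graph with $b$ edges and at most $2b$ vertices. Two terminals are connected in $G$ exactly when they are connected in the skeleton. We store the skeleton in the structure of \cite{HDT}.

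A deletion is passed to the region $G_j$ that contains the edge. If $G_j$ lists some terminals, we move their edges from the old hub to a new one. There are $O(b\log b)$ such moves, which cost $O(b\log^3b)$ in all. After each list, we test whether the two hubs are connected. If not, we search from both in alternation until one component is exhausted \cite{ES}. The time is proportional to the number of edges in the smaller of the two components, so all searches take $O(b\log b)$ time. Each search announces a split of $Z$, and Observation~\ref{obs:restrict} provides (S1) and (S2).

(b) If a component of $G_j$ has no terminals, its vertices lie in no other $G_{j'}$. Its taxa are then at home in $G$ exactly when they are at home in $G_j$, so $G_j$ can answer the query.

Each hub stores the $k$ census answers for its component of $G_j$. Each skeleton component stores, for each $i\in[k]$, the sum of the counts of its hubs and a doubly linked list of the hubs whose count is positive. Since a taxon at home in $G$ is at home in exactly one $G_j$, this answers all remaining queries. Creating a hub, refreshing its answers, or moving it to another skeleton component takes $O(k)$ time.

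We move only the hubs of the exhausted component of a search, so there are $O(b\log b)$ moves. A hub needs refreshing only when its component of $G_j$ breaks in two. If both sides have terminals, a hub is created, and this happens at most $b$ times. Otherwise a refresh is needed only if the side without terminals has a taxon at home in $G_j$. As $L_1=L$, one census query tests for this. Each taxon causes at most one such refresh.
\end{proof}

\paragraph{A direct census.}
Lemma~\ref{lm:join}(b) spends $k$ steps on each hub it moves, which is too slow when $k$ is large. In that case, however, we can afford to make every taxon a terminal.

\begin{lemma}\label{lm:direct}
Suppose $G$ has a splitter whose terminal set $Z$ includes all taxa at home in $G$. Then $G$ has a census, at an extra cost of $O(kn_G+|Z|\log^2|Z|)$.
\end{lemma}

\begin{proof}
The components of $G$ partition the taxa at home in $G$ into classes. By Observation~\ref{obs:restrict}, we can locate the class of a component in constant time, and we receive the smaller side of each split. We store the $k$ answers with each class; initially this takes $O(kn_G)$ time. Let $s$ denote the size of the smaller side of a split. At most $n_G/2^j$ splits have $s\ge2^j$. Summing over all splits,
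\begin{equation}\label{eq:sums}
\sum s=O(n_G\log n_G)\qquad\text{and}\qquad\sum(1+\log s)=O(n_G).
\end{equation}

\emph{Counts.} Each taxon has a $k$-bit vector that tells which sets $L_i$ contain it. The vector occupies $W=O(1+k/\log N)$ words. The counts of the smaller side are the coordinatewise sum of $s$ such vectors. Represent a vector of $j$-bit numbers by $j$ bit vectors, one for each binary digit. Two such vectors can be added with $O(jW)$ bitwise operations, by simulating a ripple-carry adder. Adding along a balanced binary tree takes $O(\sum_j(s/2^j)jW)=O(sW)$ time. Reading off the $k$ sums takes $O(k(1+\log s))$ time, and the counts of the larger side follow by subtraction. By \eqref{eq:sums}, the total is $O(kn_G+n_G\log n_G)$.

\emph{Witnesses.} Keep each class in a sorted doubly linked list, and use the least taxon of the class in $L_i$ as its witness. At a split, sort the smaller side and unlink its taxa in decreasing order, recording for each the next taxon that stays in the list. Now fix $i$ and a side whose count for $i$ is positive. Locate the first taxon of that side that is not less than the old witness. This takes a binary search on the smaller side and constant time on the larger side. From there, walk along the list to the first taxon in $L_i$.

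A taxon that is skipped in this walk is less than the new witness of its class. The witness of a subclass is never less than that of the class, so the taxon is never skipped again for the same $i$. Hence all walks together take $O(kn_G)$ time. By \eqref{eq:sums}, the binary searches take $O(kn_G)$ time and the sorting takes $O(n_G\log^2n_G)$ time.
\end{proof}

\paragraph{Combining the levels.}

\begin{lemma}\label{lm:ds}
Given the divisions of Lemma~\ref{lm:two}, any sequence of edge deletions in $\DG$ can be processed online in $O(N)$ total time, with $\find$ and $\census$ queries answered in constant time.
\end{lemma}

\begin{proof}
The terminals of a fine region are its shared vertices in the fine division, together with its taxa if $k>\beta^3$. The terminals of a coarse region are its shared vertices in the coarse division, together with its taxa if $k>\alpha^3$. A terminal of a coarse region is thus a terminal of every fine region in which it lies. Let $b_{\mathrm f}$ and $b_{\mathrm c}$ be the sums of the numbers of terminals of the fine and of the coarse regions. By Lemma~\ref{lm:two}, $b_{\mathrm f}=O(N/\beta^3)$ and $b_{\mathrm c}=O(N/\alpha^3)$.

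Every fine region has at most $r=\beta^{O(1)}$ vertices, and $r^2\le\frac12\log N$ for large $N$. So its adjacency matrix fits in a word. In $o(N)$ time we tabulate the component of each vertex in each graph on $r$ vertices, as a bit mask, and also the size and first element of each mask. A fine region stores a mask of its terminals. If some taxon is at home in it, it also stores a mask of the home taxa in $L_i$ for each $i$; there are at most $nk$ such masks in all. Deletions and both kinds of queries now take constant time, and the lists of (S2) take $O(b_{\mathrm f}\log r)=O(N)$ time in all.

Lemma~\ref{lm:join}(a) and Observation~\ref{obs:restrict} give splitters for the coarse regions at a total cost of $O(N+b_{\mathrm f}\beta^3)=O(N)$. A second application gives a splitter for $\DG$ at a cost of $O(N+b_{\mathrm c}\alpha^3)=O(N)$.

It remains to give $\DG$ a census. If $k>\alpha^3$, every taxon is a terminal of $\DG$, and Lemma~\ref{lm:direct} does this in $O(nk+b_{\mathrm c}\alpha^2)=O(N)$ time. So let $k\le\alpha^3$. We first give each coarse region a census. If $k>\beta^3$, we apply Lemma~\ref{lm:direct} to the splitter produced by Lemma~\ref{lm:join}(a), whose terminals include all taxa of the region. The total cost is $O(nk+b_{\mathrm f}\beta^2)=O(N)$. If $k\le\beta^3$, we apply Lemma~\ref{lm:join}(b). The total cost is $O(nk+kb_{\mathrm f}\beta)=O(N)$, because now $b_{\mathrm f}=O(N/\beta^4)$. Finally we apply Lemma~\ref{lm:join}(b) to $\DG$. The cost is $O(nk+kb_{\mathrm c}\alpha)=O(N)$, because $b_{\mathrm c}=O(N/\alpha^4)$.
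\end{proof}

\paragraph{The steps of \Build.}
We run the algorithm of Lemma~\ref{lm:two}, stopping if it finds $\P$ inconsistent, and store each $H_d$ as in Lemma~\ref{lm:ds}. All cutting and opening then takes $O(N)$ time for each of the $1+\log\Delta$ copies. An atom is represented by any vertex of its component, and its size is given by a census query with $i=1$.

For Line~\ref{ln:exposed}, we ask $H_1$ for $|Y\cap L_i|$ and a witness, for each $i$. If $|Y\cap L_i|\ge2$, the free ancestor $v$ of the witness in $T_i$ is the only node of $T_i$ that can be exposed, and it is exposed exactly when $|X(v)|=|Y\cap L_i|$. The clusters of the free nodes are intervals in the left-to-right order of the leaves of $T_i$, and opening a node subdivides an interval. A sequence of interval splits and of queries for the interval containing a given point takes time linear in the number of points and operations \cite{GT}. There are fewer than $2n$ calls, so Line~\ref{ln:exposed} takes $O(N)$ time overall.

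For Line~\ref{ln:atoms}, note that if any node was opened in the current call, then each $Y_j$ contains the cluster of a child of such a node. We apply $\find$ to these children and discard duplicates. This too takes $O(N)$ time overall.

\begin{lemma}\label{lm:pi}
The hard nodes of $S$ that $\Pi_d$ splits can be found in $O(kd\log n)$ time.
\end{lemma}

\begin{proof}
There are at most $kd$ pairs $(v,c)$ in which $v$ is a hard node of $S$ with at most $d$ children and $c$ is a child of $v$. Apply $\find$ in $H_d$ to each $c$, and number the components met; there are at most $n$. Each class of the current partition keeps a list of these components and a list of its pairs. An $n\times k$ table of flags, allocated once for the whole algorithm, records which input trees have a pair in which class.

When a pair $(v,c)$ is placed in a class whose flag for the tree of $v$ is already set, we queue $v$, unless it has been queued before. When $v$ leaves the queue, we merge the classes of its pairs, two at a time, always moving the class that has fewer components. Each pair and each component moves at most $\log n$ times. When the queue is empty we have reached $\Pi_d$, and the nodes it splits are those $v$ that were never queued. We finish by clearing the flags that were set.
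\end{proof}

By Lemma~\ref{lm:pi}, an execution of the loop of Line~\ref{ln:loop} that ends at threshold $d$ takes $O(kd\log n)$ time. Except in a call that halts the algorithm, $d<2p$ by Lemma~\ref{lm:step}(c). The atoms produced by those calls are distinct, and any two are nested or disjoint, so the values of $p$ sum to less than $2n$. At most one call halts, and there $d\le\Delta<2n$. Hence the loop takes $O(N\log n)$ time overall. If all nodes are soft, then $\Delta=1$, the loop is empty, and there is only one copy of $\DG$. Together with Theorem~\ref{thm:correct} and Lemma~\ref{lm:nested}, this proves our main result.

\begin{theorem}\label{thm:main}
For a profile of $k$ rooted trees of arbitrary degrees on $n$ taxa, the following problems can be solved deterministically, and a supertree built when one exists, within the stated time.
\begin{enumerate}[(a)]
\item Compatibility of leaf-labeled trees, and ancestral compatibility of singularly labeled trees: $O(nk)$.
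\item Agreement of leaf-labeled or semi-labeled trees, and consistency of marked profiles: $O(nk\log n)$.
\end{enumerate}
\end{theorem}

\section{Agreement in Sparse Profiles}\label{sec:games}

If the input trees are small, then $\MP$ may be far less than $nk$. Compatibility can still be tested in $\tilde O(\MP)$ time \cite{DF1,DF2}. We now give evidence that agreement is different.

A \emph{B\"uchi game} is played on a directed graph with $m$ edges in which every vertex has a successor and belongs to one of two players, Eve and Adam. A token starts at a vertex $v_0$, and the owner of its current vertex moves it along an edge, forever. Eve wins if the token visits a given set $B$ infinitely often, and Adam wins otherwise. One of the players has a winning strategy. If Adam wins from every vertex, he can do so by fixing one outgoing edge at each of his vertices \cite{EJ}. The best bounds we know for deciding the winner on $\nu$ vertices are $O(\nu^2)$ in general \cite{CH} and $O(\nu^2/\log\nu)$ when $m=O(\nu)$ \cite{CJH}.

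\paragraph{A normal form.}
Replace each $b\in B$ by a path $b_1\to b_2\to b$, and redirect to $b_1$ the edges that entered $b$. Let $b_1$ take the place of $b$ in $B$. Give $b_2$ to Adam, and add an edge from $b_2$ to $v_0$. If Eve won from $v_0$, she still does: she restarts her strategy whenever Adam uses an added edge, and each such move follows a visit to $B$. If Adam won from $v_0$, he now wins from every vertex, by returning to $v_0$ at the first opportunity and then following his strategy.

Next, replace the outgoing edges of each vertex by a binary tree of vertices with the same owner, subdivide every edge, and give all vertices with one successor to Eve. The game now has size $O(m)$ and no loops. Each vertex of $B$ has one successor, each of Adam's vertices has two distinct successors, and the question is whether Adam wins from every vertex.

\paragraph{The profile.}
The taxa are a special taxon $s$ and two taxa $v,v'$ for each vertex $v$. The input trees are
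\begin{enumerate}[(G1)]
\item the fan on $s,v,v'$, for each vertex $v$;
\item the fan on $u,u',v$, for each vertex $v\notin B$ of Eve and each successor $u$ of $v$;
\item the fan on $u_1,u_2,v$, for each vertex $v$ of Adam, with successors $u_1$ and $u_2$; and
\item the tree $sv|u$, for each $v\in B$, with successor $u$.
\end{enumerate}

\begin{lemma}\label{lm:game}
This profile agrees if and only if Adam wins from every vertex.
\end{lemma}

\begin{proof}
Let $T$ agree with the profile, and let $\rho(x)$ be the depth of $\lca(s,x)$ in $T$. In a fan, the $\lca$ of any two taxa is an ancestor of the third. By (G1), $\lca(u,u')=\lca(s,u)$. In (G2) this node is an ancestor of $v$, so $\rho(v)\ge\rho(u)$. In (G3), the higher of $\lca(s,u_1)$ and $\lca(s,u_2)$ is an ancestor of $u_1$ and $u_2$, hence of $v$, so $\rho(v)\ge\min\{\rho(u_1),\rho(u_2)\}$. By (G4), $\rho(v)>\rho(u)$ for $v\in B$. Let Adam always move to a successor with least $\rho$. Then $\rho$ never increases during a play, and it drops after each visit to $B$. So Adam wins.

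Conversely, suppose Adam wins from every vertex. For an integer function $f$ on the vertices, define $\Phi(f)(v)$ to be $1+f(u)$ if $v\in B$ has successor $u$, the maximum of $f$ over the successors if $v\notin B$ is Eve's, and the minimum if $v$ is Adam's. Keep only the edges that Adam fixes at his vertices, and all edges at the other vertices. No remaining cycle meets $B$, so the largest number $g(v)$ of visits to $B$ on a walk from $v$ is finite, and $\Phi(g)\le g$. As $\Phi$ is monotone, its iterates on the zero function increase and stay below $g$. They therefore reach a fixed point $\rho$.

Let $h$ be the maximum of $\rho$, and set $\rho(v')=\rho(v)$ and $\rho(s)=h$. Take a path $p_0,\dots,p_h$ rooted at $p_0$, attach each taxon $x$ as a leaf to $p_{\rho(x)}$, and suppress nodes with one child. In this tree, three taxa form a fan if the least of their values occurs at least twice, and $xy|w$ holds if $\rho(w)<\min\{\rho(x),\rho(y)\}$. Since $\rho=\Phi(\rho)$, the tree agrees with all of (G1)--(G4).
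\end{proof}

The profile is built in $O(m)$ time, and $n$, $k$ and $\MP$ are all $O(m)$. We have proved the following.

\begin{theorem}\label{thm:games}
Deciding the winner of a B\"uchi game reduces in linear time to the agreement problem for three-leaf trees. In particular, if agreement can be tested in $O(\MP^{2-\varepsilon})$ time or in $O(\MP+(nk)^{1-\varepsilon/2})$ time, for some $0<\varepsilon<1$, then the winner of a B\"uchi game with $m$ edges can be decided in $O(m^{2-\varepsilon})$ time.
\end{theorem}

\section{Discussion}\label{sec:disc}

In terms of $n$ and $k$, the complexity of compatibility is now settled, and that of agreement is settled up to one logarithmic factor. That factor enters twice, through the number of copies $H_d$ and through the merging in Lemma~\ref{lm:pi}. We do not know whether it can be removed.

For sparse profiles two questions remain. The $O(\MP\log^2\MP)$ compatibility bound of \cite{DF1,DF2} is better than ours when $\MP$ is much smaller than $nk$, and we do not know whether $O(\MP)$ is always attainable. For agreement, Theorem~\ref{thm:games} is a barrier and not an unconditional lower bound. It would be interesting to know whether agreement also reduces to B\"uchi games.

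The constants in Lemma~\ref{lm:div} are large, and the divisions serve only to remove logarithmic factors. The polynomial gain for agreement does not depend on them. If each $H_d$ is kept in the structure of \cite{HDT} and smaller components are scanned, \Build\ still runs in $\tilde O(nk)$ time, and this is the version we would try on real data. Finally, the algorithms of \cite{FGSV} repair a profile that disagrees by contracting edges or removing taxa, and they test agreement repeatedly. Using \Build\ to accelerate them is a natural next step.

\end{document}
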